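\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]

\theoremstyle{remark}
\newtheorem{mybem}[mydef]{Remark}

\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem{myclaim}{Claim}
\newtheorem*{myclaimx}{Claim}
\newtheorem*{mysenx}{Theorem}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\stem}{stem}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\PCF}{\mathsf{PCF}}

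\title[A Short Proof of the Failure of Approachability]{A Short Proof of the Failure of Approachability at $\aleph_{\omega+1}$ for any Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E05, Secondary: 03E04, 03E35, 03E55}


\begin{document}

\begin{abstract}
Jakob and Levine proved that, for each $n\geq 1$, it is consistent with $\GCH$ that stationarily many points of cofinality $\aleph_n$ in $\aleph_{\omega+1}$ are good but not approachable. We give a short proof of their theorem. The model is obtained from one supercompact cardinal by a single small Prikry forcing followed by two Levy collapses.
\end{abstract}

\maketitle

Forcing gives almost complete control over the continuum function at regular cardinals. At singular cardinals the situation is different: $\ZFC$ imposes a good deal of structure there, and much of it was uncovered by Shelah's $\PCF$ theory. To find out where this structure ends, one has to build models in which it fails, and the first place to look is $\aleph_{\omega+1}$.

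Two subsets of $\aleph_{\omega+1}$ are central to this project, the set of \emph{good points} and the set of \emph{approachable points}. Modulo clubs, the second is contained in the first. Shelah \cite{She79} showed that both can omit a stationary set of points of cofinality $\aleph_1$. Above a supercompact cardinal $\kappa$ he found stationarily many non-approachable points of one cofinality $\nu^+$, where $\nu<\kappa$ is singular, and he then collapsed $\nu$ to $\aleph_0$ and $\kappa$ to $\aleph_2$. He asked whether $\GCH$ is compatible with a failure of approachability at larger cofinalities. Cummings, Foreman and Magidor \cite{CFM04} raised the related possibility that goodness and approachability always agree.

Jakob and Levine \cite{JL25} settled both problems. They collapse the successor of a singular cardinal by a Namba forcing built from Laver ideals, followed by a Levy collapse. They prove an approximation theorem for this poset by means of a game and a fusion argument, iterate the poset in the style of Magidor, and lift a supercompactness embedding through the iteration. Jakob \cite{Jak25} strengthened the approximation theorem and obtained the failure of approachability in all uncountable cofinalities at once. Jakob and Poveda \cite{JP25} reached singular cardinals of uncountable cofinality, starting from a single supercompact cardinal and using a Magidor product of one-point Prikry forcings. The posets in these two papers are again built from ideals. The property which makes the argument work is stated in \cite{JP25} in terms of covering: after the collapse, every cofinal sequence in the old successor of the singular has an initial segment which is not covered by a small set from the ground model.

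In this paper we show that Shelah's original construction already gives the theorem of Jakob and Levine, provided that the collapse of $\nu$ is replaced by a tree Prikry forcing on $\nu$. We prove the failure of covering for this forcing directly, by one recursion along a tree. The recursion needs only that the ultrafilters involved are uniform. In particular, they need not be normal, and they may live on successor cardinals, where supercompactness provides them for free. Consequently the proof uses no Laver ideals, approximation theorem, game, iteration of Prikry-type forcings or colorings. It gives the following statement, which is the main theorem of \cite{JL25} with a weaker hypothesis on $\kappa_1,\kappa_2,\dots$:

\begin{mysenx}
Suppose that $\GCH$ holds, that $\kappa_0<\kappa_1<\dots$ are inaccessible and that $\kappa_0$ is supercompact. Let $1\leq n<\omega$. Then some forcing extension satisfies $\GCH$, $\kappa_0=\aleph_{n+1}$ and $(\sup_k\kappa_k)^+=\aleph_{\omega+1}$, and has a stationary subset of $\aleph_{\omega+1}\cap\cof(\aleph_n)$ consisting of points which are good but not approachable.
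\end{mysenx}

The cardinals $\kappa_1,\kappa_2,\dots$ and Laver's indestructibility theorem are used only to put $\aleph_{\omega}$ at the prescribed place $\sup_k\kappa_k$. If one is content with $\aleph_{\omega}=\kappa_0^{+\omega}$, they can be omitted (Theorem \ref{OneSupercompact}). We do not reprove the further results of \cite{Jak25} and \cite{JP25}.

Section 1 contains the definitions and a known criterion for goodness. In Section 2 we introduce the Prikry forcing and prove the failure of covering. In Section 3 we find the cardinal $\nu$ and the stationary set, and in Section 4 we put the pieces together.

We take for granted the basic theory of the Levy collapse and of supercompact cardinals, as presented in \cite{Jec03}. Beyond this we quote only the theorems of Laver and Easton stated in Section 4. We write $q\leq p$ if $q$ is the stronger condition.

\section{Good and Approachable Points}

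Throughout this section, $\lambda$ is the supremum of an increasing sequence $(\lambda_k)_{k\in\omega}$ of regular cardinals. We write $f<^*g$ if $f(k)<g(k)$ for all but finitely many $k\in\omega$.

\begin{mydef}
Let $\vec{f}=(f_{\alpha})_{\alpha<\lambda^+}$ be a $<^*$-increasing sequence in $\prod_k\lambda_k$. It is a \emph{scale} if it is $<^*$-cofinal in this product. A limit ordinal $\rho<\lambda^+$ is \emph{good for $\vec{f}$} if there are an unbounded $A\subseteq\rho$ and $l\in\omega$ such that $f_{\alpha}(k)<f_{\beta}(k)$ whenever $\alpha<\beta$ are in $A$ and $k\geq l$.
\end{mydef}

It is well known that two scales in the same product have the same good points on a club (see \cite{CFM04}). Scales and good points also survive the restriction to an infinite set of coordinates. So for the theorem it is enough to consider one scale in a tail of $\prod_k\aleph_k$. Note that a point which is good for $\vec{f}$ remains so in every outer model.

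\begin{mydef}
Let $\vec{a}=(a_{\alpha})_{\alpha<\lambda^+}$ be a sequence in $[\lambda^+]^{<\lambda}$. A limit ordinal $\rho<\lambda^+$ is \emph{approachable with respect to $\vec{a}$} if some unbounded $A\subseteq\rho$ of order type $\cf(\rho)$ has all of its proper initial segments in $\{a_{\alpha}\;|\;\alpha<\rho\}$. The ideal $I[\lambda^+]$ consists of those $S\subseteq\lambda^+$ for which there are $\vec{a}$ and a club $C$ such that all points of $S\cap C$ are approachable with respect to $\vec{a}$.
\end{mydef}

If $2^{\lambda}=\lambda^+$, ``approachable'' means approachable with respect to a fixed enumeration of $[\lambda^+]^{<\lambda}$. Modulo clubs, this does not depend on the enumeration. If $S$ is stationary and no stationary subset of $S$ is in $I[\lambda^+]$, then all but nonstationarily many points of $S$ are non-approachable.

Goodness will come from the following standard consequence of Shelah's work (see \cite{Eis10}). We include its proof.

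\begin{mylem}\label{Goodness}
Let $\vec{f}$ be a $<^*$-increasing sequence in $\prod_k\lambda_k$ and let $\mu$ be an infinite cardinal with $\mu^{\aleph_0}=\mu$. Then every point of cofinality $\mu^+$ is good for $\vec{f}$.
\end{mylem}

\begin{proof}
After passing to a cofinal subsequence, we may assume that the point is $\mu^+$ itself. For $\alpha<\mu^+$ let
$$Z_{\alpha}:=\{\lambda\}\cup\bigcup_{\beta<\alpha}\im(f_{\beta}),\qquad h_{\alpha}(k):=\min\{\zeta\in Z_{\alpha}\;|\;\zeta\geq f_{\alpha}(k)\}.$$
If $\cf(\alpha)=\omega_1$, then $h_{\alpha}$ maps into $Z_{\beta}$ for some $\beta<\alpha$. There are at most $\mu$ functions from $\omega$ into each $Z_{\beta}$. So Fodor's lemma gives a function $h$ and an unbounded $A\subseteq\mu^+$ with $h_{\alpha}=h$ for all $\alpha\in A$.

For $\alpha<\beta$ in $A$ we have $f_{\alpha}<^*f_{\beta}\leq h$. By shrinking $A$, we may therefore fix $l$ such that $f_{\alpha}(k)<h(k)$ for all $\alpha\in A$ and $k\geq l$. Now let $\alpha<\beta$ be in $A$ and $k\geq l$. Then $f_{\alpha}(k)$ is an element of $Z_{\beta}$ below $h_{\beta}(k)$, so $f_{\alpha}(k)<f_{\beta}(k)$.
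\end{proof}

\section{The Prikry Forcing}

We use the tree version of diagonal Prikry forcing (see \cite[Section 1]{Git10}). In our application it acts on the first $\omega$ successors of a large cardinal, as does the forcing of Gitik and Sharon \cite{GS08}. Recall that an ultrafilter over $\theta$ is \emph{uniform} if all of its members have size $\theta$.

\begin{mydef}
A cardinal $\nu$ is \emph{suitable} if it is the supremum of an increasing sequence $(\nu_k)_{k\in\omega}$ of regular cardinals such that each $\nu_k$ carries a uniform ultrafilter $U_k$ which is closed under intersections of fewer than $\aleph_{\omega}$ sets.
\end{mydef}

For the rest of this section we fix such $\nu$, $\nu_k$ and $U_k$. Note that $\nu>\aleph_{\omega}$. We write $\nu^*$ for the ordinal $(\nu^+)^V$. A \emph{node} is an element of $\bigcup_{m\in\omega}\prod_{k<m}\nu_k$, so there are $\nu$ many nodes.

\begin{mydef}
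A condition in $\dP$ is a set $p$ of nodes, closed under initial segments, which has an element $\stem(p)$ such that
\begin{enumerate}
\item every $t\in p$ is comparable with $\stem(p)$,
\item if $t\in p$ and $t\supseteq\stem(p)$, then $\{\xi\;|\;t^{\frown}\xi\in p\}\in U_{|t|}$.
\end{enumerate}
The order is inclusion. If $t\in p$ and $t\supseteq\stem(p)$, then $p\uhr t$ is the condition consisting of those elements of $p$ which are comparable with $t$.
\end{mydef}

For $m\geq|\stem(p)|$, the conditions $p\uhr t$ with $t\in p$ and $|t|=m$ form a maximal antichain below $p$. So if $G$ is $\dP$-generic, the stems of the members of $G$ are initial segments of one function $g\in\prod_k\nu_k$, and
\begin{equation}\label{Branch}
p\uhr(g\uhr m)\in G\quad\text{whenever $p\in G$ and $m\geq|\stem(p)|$.}
\end{equation}

The first lemma collects standard properties of $\dP$.

\begin{mylem}\label{Basic}
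Let $G$ be $\dP$-generic and let $g$ be as above.
\begin{enumerate}
\item $\dP$ is $\nu^+$-cc.
\item $\dP$ adds no bounded subsets of $\aleph_{\omega}$.
\item If $E\in V$ is a set of nodes and $|E|^V<\nu$, then $g\uhr m\in E$ for only finitely many $m$.
\end{enumerate}
\end{mylem}

\begin{proof}
The intersection of fewer than $\aleph_{\omega}$ conditions with a common stem is a condition with that stem. As there are only $\nu$ stems, (1) follows.

For (2), we first show that for each node $s$ and each statement $\sigma$ of the forcing language, some condition with stem $s$ decides $\sigma$. Call a node $t$ \emph{positive} if some condition with stem $t$ forces $\sigma$. If $t^{\frown}\xi$ is positive for $U_{|t|}$-many $\xi$, then the union of witnessing conditions shows that $t$ is positive. Hence, if $s$ is not positive, we can build level by level a condition $q$ with stem $s$ in which no node extending $s$ is positive. No extension of $q$ forces $\sigma$, so $q\Vdash\neg\sigma$.

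Now let $p\Vdash\dot{x}\subseteq\check{\theta}$, where $\theta<\aleph_{\omega}$. For each $i<\theta$ pick $q_i$ with the same stem as $p$ which decides ``$\check{i}\in\dot{x}$''. Then $p\cap\bigcap_{i<\theta}q_i$ decides $\dot{x}$.

For (3), extend a given condition until its stem has a length $k$ with $|E|<\nu_k$. Then remove all members of $E$ of length greater than $k$, together with their extensions. By uniformity, what remains is a condition. It forces that $g\uhr m\notin E$ for all $m>k$.
\end{proof}

The next theorem carries the whole proof. It takes the place of the approximation theorem of \cite{JL25} and of the covering property of \cite{JP25}. The idea of making a new set code the generic branch comes from Levine and Mildenberger \cite{LM24} and from \cite{JL25}, and it is related to Hamkins' analysis of small forcing followed by closed forcing \cite{Ham01}. What keeps the argument short is that we only ask each node to put one new ordinal into the set, and that we allow it to fail.

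\begin{mysen}\label{NoCovering}
Let $\dot{\dQ}$ be a $\dP$-name for a countably closed poset. In any extension by $\dP*\dot{\dQ}$, every unbounded $A\subseteq\nu^*$ has a countably infinite subset $x$ such that $x\cap Y$ is finite for all $Y\in V$ with $|Y|^V<\nu$.
\end{mysen}

\begin{proof}
Suppose that $(p,\dot{q})$ forces $\dot{A}$ to be a counterexample, and let $s:=\stem(p)$. Working in $V$, we define by recursion on length a set $N$ of nodes extending $s$ and, for each $t\in N$, a condition $c_t=(p_t,\dot{q}_t)$ with $\stem(p_t)=t$. Nodes of the same length are treated one at a time, along some well-ordering.

We start with $s\in N$ and $c_s:=(p,\dot{q})$. If $t\in N$, its immediate successors in $N$ are exactly its immediate successors in $p_t$. For such a successor $u$, let
$$B_u:=\{\alpha<\nu^*\;|\;\text{some $(p',\dot{q}')\leq c_t$ with $\stem(p')=u$ forces $\check{\alpha}\in\dot{A}$}\}.$$
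\begin{itemize}
\item If $B_u$ is unbounded in $\nu^*$, we call $u$ \emph{active}. We pick $\alpha_u\in B_u$ different from all ordinals picked so far, of which there are at most $\nu$. We let $c_u\leq c_t$ be a witness to $\alpha_u\in B_u$.
\item If $B_u$ is bounded, we call $u$ \emph{idle} and let $c_u:=(p_t\uhr u,\dot{q}_t)$.
\end{itemize}

In both cases $c_u\leq c_t$. Let $r$ consist of $N$ and the initial segments of $s$. Then $r$ is a condition with stem $s$. Moreover $r\uhr t\leq p_t$ for every $t\in N$, because each $u\in N$ extending $t$ satisfies $u\in p_u\subseteq p_t$.

Let $G$ be $\dP$-generic with $r\in G$, and put $t_m:=g\uhr m$ for $m\geq|s|$. By \eqref{Branch}, $t_m\in N$ and $p_{t_m}\in G$ for all such $m$. So $(\dot{q}_{t_m}^G)_{m\geq|s|}$ is a descending sequence in $\dot{\dQ}^G$, and it belongs to $V[G]$. Let $H$ be $\dot{\dQ}^G$-generic over $V[G]$ and contain a lower bound of this sequence. Then $G*H$ contains every $c_{t_m}$, and in particular $(p,\dot{q})$. Let $A:=\dot{A}^{G*H}$.

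\begin{myclaimx}
Infinitely many of the $t_m$ are active.
\end{myclaimx}

\begin{proof}
Otherwise there is $l\geq|s|$ such that $t_m$ is idle for all $m>l$. Then
$$c_{t_m}=(p_{t_l}\uhr t_m,\dot{q}_{t_l})\quad\text{for all $m\geq l$.}$$
Let $\alpha\in A$. Choose $(p',\dot{q}')\in G*H$ below $c_{t_l}$ which forces $\check{\alpha}\in\dot{A}$ and whose stem has length $m>l$. This stem is $t_m$, so $(p',\dot{q}')\leq c_{t_{m-1}}$ by the displayed equation. Hence $\alpha\in B_{t_m}$.

Thus $A\subseteq\bigcup\{B_u\;|\;u\text{ is idle}\}$. In $V$, this is a union of at most $\nu$ bounded subsets of $\nu^+$, so it is bounded. But $A$ is unbounded.
\end{proof}

Let $x:=\{\alpha_{t_m}\;|\;t_m\text{ is active}\}$. Then $x\subseteq A$, and $x$ is infinite by the claim, since $u\mapsto\alpha_u$ is injective. Let $Y\in V$ with $|Y|^V<\nu$. The set of active $u$ with $\alpha_u\in Y$ lies in $V$ and, again by injectivity, has size less than $\nu$ there. By Lemma \ref{Basic} (3) it contains only finitely many $t_m$, so $x\cap Y$ is finite. This contradicts the choice of $(p,\dot{q})$.
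\end{proof}

\section{Reflection below a Supercompact Cardinal}

We now find stationarily many ordinals below $\kappa^{+\omega+1}$ which look like $\nu^+$ for one suitable $\nu<\kappa$. This is Shelah's argument from \cite{She79} (see also \cite[Section 1]{Jak25}). We phrase it without colorings and reflect the existence of ultrafilters along the way.

\begin{mylem}\label{Reflection}
Let $\kappa$ be supercompact, let $\lambda:=\kappa^{+\omega}$ and let $(b_{\alpha})_{\alpha<\lambda^+}$ be a sequence in $[\lambda^+]^{<\kappa}$. There are a suitable $\nu<\kappa$ and a stationary $S\subseteq\lambda^+$ such that for every $\rho\in S$:
\begin{enumerate}
\item[$(*)_{\rho,\nu}$] There is a nondecreasing surjection $\pi\colon\rho\to\nu^+$ such that $|\pi[b_{\alpha}\cap\rho]|<\nu$ for all $\alpha<\rho$.
\end{enumerate}
\end{mylem}

\begin{proof}
Let $j\colon V\to M$ be elementary with critical point $\kappa$, such that $j(\kappa)>2^{\lambda}$ and $M$ is closed under $2^{\lambda}$-sequences. Put $\rho:=\sup j[\lambda^+]<j(\lambda^+)$ and $(b'_{\alpha})_{\alpha<j(\lambda^+)}:=j((b_{\alpha})_{\alpha<\lambda^+})$. We show that, in $M$, the cardinal $\lambda$ is suitable and $(*)_{\rho,\lambda}$ holds for the sequence $(b'_{\alpha})_{\alpha<j(\lambda^+)}$.

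For each $k\in\omega$, the set $\{X\subseteq\kappa^{+k}\;|\;\sup j[\kappa^{+k}]\in j(X)\}$ is a uniform $\kappa$-complete ultrafilter over $\kappa^{+k}$. It belongs to $M$ by closure. So $\lambda$ is suitable in $M$.

Define $\pi\colon\rho\to\lambda^+$ by
$$\pi(\eta):=\min\{\xi<\lambda^+\;|\;\eta\leq j(\xi)\}.$$
This is a nondecreasing surjection, and it belongs to $M$ because $j\uhr\lambda^+$ does. Let $\alpha<\rho$ and pick $\beta<\lambda^+$ with $\alpha<j(\beta)$. Write $\beta=\bigcup_{k\in\omega}D_k$ with $|D_k|<\lambda$. Then $j(\beta)=\bigcup_{k\in\omega}j(D_k)$, so $\alpha\in j(D_k)$ for some $k$. Let $B$ be the closure of $\{0\}\cup\bigcup_{\xi\in D_k}b_{\xi}$ in the order topology of $\lambda^+$. Then $|B|<\lambda$, and $b'_{\alpha}\subseteq j(B)$ by elementarity.

It remains to see that $\pi[j(B)\cap\rho]\subseteq B$. Let $\eta\in j(B)\cap\rho$ and $\xi:=\pi(\eta)$. For every $\zeta<\xi$ we have $j(\zeta)<\eta\leq j(\xi)$, so by elementarity $B$ meets the interval $(\zeta,\xi]$. Since $B$ is closed and contains $0$, it follows that $\xi\in B$. Hence $\pi[b'_{\alpha}\cap\rho]$ has size less than $\lambda$, in $V$ and therefore in $M$.

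We have $\lambda<j(\kappa)$, and $\rho\in j(C)$ for every club $C\subseteq\lambda^+$. So by elementarity, every club contains a point $\bar{\rho}$ such that $(*)_{\bar{\rho},\nu}$ holds for some suitable $\nu<\kappa$. Since $\kappa<\lambda^+$, a single $\nu$ works for stationarily many points.
\end{proof}

\section{The Main Theorem}

We first prove the theorem in the case where $\kappa^{+\omega}$ is to become $\aleph_{\omega}$. A small Prikry-type forcing followed by a collapse was used in a similar way by Eskew and Hayut \cite{EH21} to obtain instances of Chang's Conjecture. The idea of securing goodness at a larger cofinality and collapsing afterwards is mentioned in \cite[Section 1]{JL25}.

\begin{mysen}\label{OneSupercompact}
Let $\kappa$ be supercompact and $1\leq n<\omega$. Assume that $2^{\theta}=\theta^+$ for all infinite cardinals $\theta$ with $\theta<\aleph_{\omega}$ or $\theta\geq\kappa$. Then there is a $\kappa$-cc forcing extension in which:
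\begin{enumerate}
\item $\GCH$ holds, $\kappa=\aleph_{n+1}$ and $(\kappa^{+\omega+1})^V=\aleph_{\omega+1}$.
\item There are a scale $\vec{f}$ in $\prod_k\aleph_{n+1+k}$ and a stationary $S\subseteq\aleph_{\omega+1}\cap\cof(\aleph_n)$ such that every point of $S$ is good for $\vec{f}$ and no stationary subset of $S$ is in $I[\aleph_{\omega+1}]$.
\end{enumerate}
\end{mysen}

\begin{proof}
Let $\mu:=\aleph_n$ and $\lambda:=\kappa^{+\omega}$. Since $2^{\lambda}=\lambda^+$, we can fix an enumeration $(b_{\alpha})_{\alpha<\lambda^+}$ of $[\lambda^+]^{<\kappa}$. We can also fix a scale $\vec{f}$ in $\prod_k\kappa^{+k}$, because this product has size $\lambda^+$ and any $\lambda$ of its members have a $<^*$-upper bound.

Let $\nu$ and $S$ be given by Lemma \ref{Reflection}, and for $\rho\in S$ let $\pi_{\rho}\colon\rho\to\nu^*$ witness $(*)_{\rho,\nu}$. Let $\dP$ be the forcing of Section 2 for $\nu$. We force with
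$$\dR:=\dP*\dot{\Coll}(\mu^+,\nu^*)*\dot{\Coll}(\mu,{<}\,\kappa).$$
Let $V\subseteq W_0\subseteq W_1\subseteq W$ be the successive extensions. The first two steps have size less than $\kappa$, so $\dR$ is $\kappa$-cc and has a dense subset of size $\kappa$. By the chain condition, $S$ is stationary in $W$. For the same reason, each new member of $\prod_k\kappa^{+k}$ is dominated by an old one, so $\vec{f}$ is a scale in $W$.

\begin{myclaim}
In $W$, $\mu=\aleph_n$, $\kappa=\aleph_{n+1}$, $\lambda^+=\aleph_{\omega+1}$ and $\GCH$ holds.
\end{myclaim}

\begin{proof}
By Lemma \ref{Basic} (2) and the closure of the collapses, $W_1$ has no new subsets of $\mu$ and $W$ has no new bounded subsets of $\mu$. So $\mu$ is still $\aleph_n$, and $\GCH$ holds below $\mu$. The last step turns $\kappa$ into $\mu^+$, and all cardinals from $\kappa$ on are preserved. Counting nice names gives $(2^{\theta})^W\leq(\kappa^{\theta})^V$. The right side is $\kappa$ for $\theta=\mu$ and is $\theta^+$ for $\theta\geq\kappa$.
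\end{proof}

\begin{myclaim}
In $W$, every $\rho\in S$ has cofinality $\mu$ and is good for $\vec{f}$.
\end{myclaim}

\begin{proof}
As $\pi_{\rho}$ is a nondecreasing surjection, a subset of $\rho$ is unbounded if and only if its image is unbounded in $\nu^*$. So $\cf(\rho)=\cf(\nu^*)$ in each of our models. By Lemma \ref{Basic} (1), $\nu^*$ is regular in $W_0$. The closure of the two collapses then shows that its cofinality is $\mu^+$ in $W_1$ and $\mu$ in $W$. Since $n\geq 1$, we have $\mu^{\aleph_0}=\mu$ in $V$, hence in $W_1$. By Lemma \ref{Goodness}, $\rho$ is good for $\vec{f}$ in $W_1$, and so it is good in $W$.
\end{proof}

\begin{myclaim}
In $W$, no stationary subset of $S$ is in $I[\lambda^+]$.
\end{myclaim}

\begin{proof}
Work in $W$ and let $\vec{a}=(a_{\alpha})_{\alpha<\lambda^+}$ be any sequence in $[\lambda^+]^{<\lambda}$. By the $\kappa$-cc, each set of fewer than $\kappa$ ordinals is covered by a ground model set of size less than $\kappa$. So there is $e\colon\lambda^+\to\lambda^+$ such that $a_{\alpha}\subseteq b_{e(\alpha)}$ whenever $|a_{\alpha}|<\kappa$. The closure points of $e$ form a club. We show that no $\rho\in S$ which is closed under $e$ is approachable with respect to $\vec{a}$.

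Suppose that $A\subseteq\rho$ witnesses the contrary. Then $\pi_{\rho}[A]$ is unbounded in $\nu^*$. Since $W$ is an extension of $W_0$ by countably closed forcing, Theorem \ref{NoCovering} gives a countably infinite $x\subseteq\pi_{\rho}[A]$ which has finite intersection with every ground model set of size less than $\nu$. As $\cf(\rho)=\mu>\omega$, there is $\beta<\rho$ with $x\subseteq\pi_{\rho}[A\cap\beta]$. Now $A\cap\beta=a_{\alpha}$ for some $\alpha<\rho$, and $|a_{\alpha}|<\mu$. Hence
$$x\subseteq\pi_{\rho}[b_{e(\alpha)}\cap\rho].$$
Because $e(\alpha)<\rho$, the set on the right is a ground model set of size less than $\nu$ by $(*)_{\rho,\nu}$. This is a contradiction.
\end{proof}

The three claims prove the theorem.
\end{proof}

\begin{mybem}
The middle factor of $\dR$ is needed only for goodness in the case $n=1$. For $n\geq 2$ one can leave it out and apply Lemma \ref{Goodness} to $\aleph_{n-1}$ in the final model.
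\end{mybem}

To move $\aleph_{\omega}$ to $\sup_k\kappa_k$, we prepare the ground model in the usual way, as is also done in \cite[Section 3]{JL25}. We need two classical results.

\begin{myfact}[Laver \cite{Lav78}]\label{Laver}
If $\kappa$ is supercompact, there is a $\kappa$-cc poset of size $\kappa$ which forces that $\kappa$ is supercompact and remains so after any further ${<}\,\kappa$-directed closed forcing. By starting Laver's iteration above $\aleph_{\omega+1}$, one can take this poset to be ${<}\,\aleph_{\omega+1}$-closed.
\end{myfact}

\begin{myfact}[Easton; see {\cite[Section 5]{Cum10}}]\label{Easton}
Let $\theta$ be regular and uncountable, let $\dA$ be $\theta$-cc and let $\dB$ be ${<}\,\theta$-closed. Every sequence of ordinals of length less than $\theta$ in an extension by $\dA\times\dB$ lies in the corresponding extension by $\dA$.
\end{myfact}

\begin{proof}[Proof of the main theorem]
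Let $\kappa:=\kappa_0$ and $\lambda:=\sup_k\kappa_k$. First force with the poset of Fact \ref{Laver}. Afterwards every $\kappa_k$ is still inaccessible, and $\GCH$ still holds below $\aleph_{\omega}$ and from $\kappa$ on. Then force with the full support product
$$\dC:=\prod_{k\in\omega}\Coll(\kappa_k,{<}\,\kappa_{k+1}).$$
This poset is ${<}\,\kappa$-directed closed, so $\kappa$ remains supercompact and $\GCH$ continues to hold below $\aleph_{\omega}$.

For $k\geq 1$, the product $\dC_k$ of the first $k$ factors is $\kappa_k$-cc and has size $\kappa_k$, while the product of the other factors is ${<}\,\kappa_k$-closed. By Fact \ref{Easton}, all new sequences of ordinals of length less than $\kappa_k$ are added by $\dC_k$. It follows that $\kappa_k=\kappa_{k-1}^+=2^{\kappa_{k-1}}$ in the extension. It also follows that $\lambda^+$ is preserved, since otherwise its cofinality would drop below some $\kappa_k$, and a cofinal sequence of that length would be added by $\dC_k$. As $\lambda$ is a strong limit and no countable sequences are added, $2^{\lambda}=\lambda^{\aleph_0}=\lambda^+$. Finally $|\dC|=\lambda^+$, so cardinals and $\GCH$ are preserved from $\lambda^+$ on.

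The resulting model satisfies the hypotheses of Theorem \ref{OneSupercompact}, and in it $\kappa^{+\omega+1}=(\sup_k\kappa_k)^+$. The extension provided by that theorem is as required.
\end{proof}

\end{document}
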